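\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\p}{\partial}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\finis}{\begin{flushright}$\Box$\end{flushright}}

\begin{document}
\title{Higher rank Killing tensors on Ricci--flat four--manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct four--dimensional Ricci--flat metrics, of Riemannian and of Lorentzian signature, which admit irreducible Killing tensors of rank greater than two. The Riemannian example is the Gibbons--Hawking metric with potential $x^2-y^2$. Its geodesic flow is completely integrable, with one first integral quartic in the momenta, and the Hamilton--Jacobi equation separates in elliptic coordinates whose foci depend on the constants of the motion. In the Lorentzian case every rank $r\geq 3$ is attained on a geodesically complete vacuum plane wave, for which we determine all Killing tensors.
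\end{abstract}
\maketitle

\section{Introduction}
A Killing tensor of rank $r$ on a (pseudo) Riemannian manifold $(M,g)$ is a first integral of the geodesic flow which is a homogeneous polynomial of degree $r$ in the momenta. Killing vectors have rank one, the metric has rank two, and products of Killing tensors are Killing tensors. A Killing tensor is {\em irreducible} if it is not a linear combination of the metric and of products of Killing tensors of lower rank. For example, Carter's constant on the Kerr solution is irreducible \cite{Carter, WP}, and so are the components of the Runge--Lenz vector on the Taub--NUT instanton \cite{GR}. Both have rank two, and both metrics are Ricci--flat.

It is a long--standing problem to decide whether a Ricci--flat four--manifold of Riemannian or Lorentzian signature can carry an irreducible Killing tensor of higher rank. Gibbons, Houri, Kubiz\v{n}\'ak and Warnick \cite{GHKW} obtained Lorentzian metrics with Killing tensors of rank three and four from integrable tops, and Galajinsky \cite{Gal} reached higher ranks in higher dimensions, but these metrics are not vacuum. Cariglia and Galajinsky \cite{CG} found Ricci--flat examples of rank three and four, at the price of having two time directions. A rank four tensor was sought on stationary axisymmetric vacuum spacetimes in \cite{Brink}. Non--existence results are known for the Zipoy--Voorhees metric \cite{KrM}, for rank three in the Weyl class \cite{Vollmer}, and for generic conformally flat pp--waves \cite{KS}. In Riemannian signature the Gibbons--Hawking metrics with an additional quadratic integral were studied by Valent \cite{Valent}. We know of no earlier Ricci--flat four--dimensional example of rank greater than two in either signature.

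In this paper we shall give examples in both signatures. The method comes from the work of Dunajski and Tod on conformal geodesics \cite{DT}. They fix the values of some first integrals, and regard what is left as the motion of a charged particle. On Taub--NUT they then separate the Hamilton--Jacobi equation in parabolic coordinates whose axis is {\em determined by the values that were fixed}. We shall apply this to ordinary geodesics on a Gibbons--Hawking metric. When the separating coordinates move with the constants of the motion, the separation constant acquires coefficients which depend on these constants, and its degree in the momenta goes up.

\begin{theo}
\label{thmR}
The Riemannian metric
\begin{equation}
\label{saddle}
g=(x^2-y^2)(dx^2+dy^2+dz^2)+\frac{(d\tau+2xy\,dz)^2}{x^2-y^2}
\end{equation}
on $M=\{x>|y|\}\subset\R^4$ is hyper--K\"ahler, and so Ricci--flat. It admits an irreducible Killing tensor of rank four, and its geodesic flow is completely integrable.

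The Killing vectors of $g$ are spanned by $\p_z$ and $\p_\tau$, and there are no irreducible Killing tensors of rank two.
\end{theo}

In Lorentzian signature there is no bound on the rank.

\begin{theo}
\label{thmL}
Let $a>b\geq 1$ be coprime integers such that $a+b\geq 4$ and $2(a^2+b^2)$ is not a square. The plane wave
\begin{equation}
\label{pulse}
g=2\,du\,dv+dx^2+dy^2+\frac{a^2-b^2}{a^2+b^2}\,\frac{x^2-y^2}{(1+u^2)^2}\,du^2
\end{equation}
on $\R^4$ is a geodesically complete solution of the vacuum Einstein equations, and it admits an irreducible Killing tensor of rank $a+b-1$. Every integer $r\geq 3$ arises as such a rank.
\end{theo}

The two results differ in character. The metric (\ref{saddle}) is incomplete, but its quartic integral is functionally independent of the linear and quadratic ones, and is needed for integrability. The metrics (\ref{pulse}) are complete, and their higher rank Killing tensors are rational, but not polynomial, functions of those of lower rank.

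In \S\ref{secGH} we shall reduce the geodesic equations on a class of Gibbons--Hawking metrics to a motion in the plane. This is applied to (\ref{saddle}) in \S\ref{secsaddle}, where Theorem \ref{thmR} follows from Propositions \ref{propI} and \ref{proplow}. In \S\ref{secwave} we shall find all Killing tensors of (\ref{pulse}) (Proposition \ref{propall}) and deduce Theorem \ref{thmL}. Two lemmas used along the way are proved in Appendices A and B.

\section{Killing tensors on Gibbons--Hawking metrics}
\label{secGH}
Throughout the paper Killing tensors are regarded as functions on $T^*M$, and $E=g^{ab}p_ap_b$. The Killing equation is of finite type \cite{Wolf}, so the Killing tensors of a given rank form a finite--dimensional space. For the same reason, if $g$ is analytic and $M$ is simply connected, a Killing tensor on a connected open set extends to $M$. This applies to (\ref{saddle}) and (\ref{pulse}), so our irreducibility statements hold locally as well as globally.

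\subsection{First integrals}
Let $f=V+iU$ be a holomorphic function of $w=x+iy$ on a domain where $V>0$, and set
\begin{equation}
\label{GH}
g=V(dx^2+dy^2+dz^2)+V^{-1}(d\tau+U\,dz)^2 .
\end{equation}
The Cauchy--Riemann equations give $d(U\,dz)=*dV$ on $\R^3$. Therefore (\ref{GH}) is a Gibbons--Hawking metric \cite{GH}, and is hyper--K\"ahler. The charges $k=p_z$ and $q=p_\tau$ are conserved, and with $p=p_x+ip_y$ we have
\begin{equation}
\label{energy}
E=\frac{|p|^2+\Psi}{V},\qquad \Psi=k^2-2kqU+q^2|f|^2 .
\end{equation}
Let $\delta$ be $V$ times the Hamiltonian vector field of $E$. Explicitly
\begin{equation}
\label{delta}
\delta=2p_x\p_x+2p_y\p_y+2\D+(EV_x-\Psi_x)\p_{p_x}+(EV_y-\Psi_y)\p_{p_y},
\end{equation}
where
\[
\D=(k-qU)\p_z+(q|f|^2-kU)\p_\tau .
\]
A homogeneous polynomial $F$ in the momenta is a Killing tensor if and only if $\delta F=0$.

\begin{prop}
\label{propred}
Regard $k,q,E$ as real parameters, and consider the planar Hamiltonian
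\begin{equation}
\label{planar}
h=|p|^2+q^2|f|^2-\re(\beta f)+k^2,\qquad \beta=E-2ikq .
\end{equation}
Let $I(x,y,p_x,p_y;k,q,E)$ be a first integral of $h$ for all values of the parameters. Assume that $I$ is a polynomial in $p_x,p_y,k,q,E$, which is homogeneous of degree $r$ when $E$ is given degree two. Then substituting $k=p_z$, $q=p_\tau$ and (\ref{energy}) into $I$ gives a Killing tensor of rank $r$ for (\ref{GH}).
\end{prop}
\pf
We have $h=|p|^2+\Psi-EV$. On a level set of $(k,q,E)$ the function $h$ vanishes, and the $(x,y,p_x,p_y)$ components of (\ref{delta}) are Hamilton's equations for $h$. As $\delta k=\delta q=\delta E=0$, it follows that $\delta I=0$.
\finis
The exchange of the energy with a coupling constant used here is the St\"ackel transform of \cite{HGDR, BKM}.

\subsection{Example}
Take $f=w^{-2}$, and let $L=xp_y-yp_x$ and $\theta=\arg w$. The Hamiltonian (\ref{planar}) separates in polar coordinates for all values of the parameters, with the first integral $L^2-\re(\beta e^{-2i\theta})$. Since $\beta$ is quadratic in the momenta, this is a Killing tensor of rank two. To go higher we shall use a function $f$ for which (\ref{planar}) separates, but not in any fixed system of coordinates.

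\section{Killing tensors on the saddle metric}
\label{secsaddle}
The metric (\ref{saddle}) is (\ref{GH}) with $f=w^2$, so that $V=x^2-y^2$ and $U=2xy$. In this case
\begin{equation}
\label{garnier}
h=|p|^2+q^2|w|^4-\re(\beta w^2)+k^2
\end{equation}
is the quartic oscillator of Garnier \cite{Garnier}. It is integrable whatever the strength and the direction of the anisotropy $\beta$.

\subsection{A quartic integral and Arnold--Liouville integrability}
\begin{prop}
\label{propI}
The function
\begin{equation}
\label{quartic}
I=q^2L^2+\re(\beta p^2)+q^2|w|^2\re(\beta w^2)-|\beta|^2|w|^2,
\end{equation}
where $L=xp_y-yp_x$ and $\beta=E-2ikq$, is a Killing tensor of rank four for (\ref{saddle}). The first integrals $k,q,E,I$ are functionally independent and in involution.
\end{prop}
\pf
Hamilton's equations for (\ref{garnier}) are
\[
\dot w=2p,\qquad \dot p=2\bar\beta\bar w-4q^2|w|^2w .
\]
As $L=\im(\bar wp)$, they give $\dot L=-2\im(\beta w^2)$. The derivatives of the four terms in (\ref{quartic}) are therefore, in order,
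\begin{align*}
&-4q^2\im(\bar wp)\im(\beta w^2),\\
&\quad 4|\beta|^2\re(\bar wp)-8q^2|w|^2\re(\beta wp),\\
&\quad 4q^2\re(\bar wp)\re(\beta w^2)+4q^2|w|^2\re(\beta wp),\\
&-4|\beta|^2\re(\bar wp).
\end{align*}
Their sum is $4q^2\big(\re(\bar wp\cdot\beta w^2)-|w|^2\re(\beta wp)\big)=0$. Each term of (\ref{quartic}) has degree four, so Proposition \ref{propred} applies.

None of the four integrals depends on $z$ or $\tau$, and $\{I,E\}=0$, so they are in involution. At $k=q=0$ we find
\begin{equation}
\label{Izero}
E=E_0,\quad I=E_0Q,\qquad\mbox{where}\quad E_0=\frac{|p|^2}{V},\quad Q=p_x^2-p_y^2-|w|^2E_0 .
\end{equation}
The functions $E_0$ and $Q$ are independent, and hence so are $k,q,E,I$.
\finis

\subsection{Separating the Hamilton--Jacobi equation}
The integral (\ref{quartic}) has its origin in the following separation of variables.
\begin{prop}
\label{propsep}
On a level set of $(k,q,E)$ with $q\beta\neq 0$ the Hamilton--Jacobi equation of (\ref{saddle}) separates in the elliptic coordinates of the $w$--plane whose foci are the two solutions of $q^2w^2=2\bar\beta$.
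\end{prop}
\pf
Rotate the plane so that $\beta$ in (\ref{garnier}) is positive, and set $c^2=2\beta/q^2$. In the rotated axes define $\lambda_1\geq c^2\geq\lambda_2\geq 0$ by
\[
c^2x^2=\lambda_1\lambda_2,\qquad c^2y^2=(\lambda_1-c^2)(c^2-\lambda_2).
\]
Then $|w|^2=\lambda_1+\lambda_2-c^2$. If $p_1,p_2$ are the conjugate momenta, and $\chi(\lambda)=\lambda(\lambda-c^2)(\lambda-c^2/2)$, then
\begin{align*}
|p|^2&=4\,\frac{\lambda_1(\lambda_1-c^2)p_1^2-\lambda_2(\lambda_2-c^2)p_2^2}{\lambda_1-\lambda_2},\\
q^2|w|^4-\beta(x^2-y^2)&=q^2\,\frac{\chi(\lambda_1)-\chi(\lambda_2)}{\lambda_1-\lambda_2}.
\end{align*}
For $S=kz+q\tau+S_1(\lambda_1)+S_2(\lambda_2)$ the equation $h=0$ becomes
\[
4\lambda_j(\lambda_j-c^2)(S_j')^2+q^2\chi(\lambda_j)+k^2\lambda_j=N,\qquad j=1,2,
\]
with a separation constant $N$.
\finis
Thus a generic geodesic is given by quadratures on a curve of genus two.

\subsection{Irreducibility}
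We shall use the surface $\mathcal{S}=\{x>|y|\}$ with the metric $V(dx^2+dy^2)$. Its geodesic Hamiltonian is $E_0$, and $V$ times its geodesic vector field is
\[
\delta_0=2p_x\p_x+2p_y\p_y+E_0(V_x\p_{p_x}+V_y\p_{p_y}).
\]
The next lemma is proved in Appendix A.
\begin{lemma}
\label{lemsurface}
\begin{enumerate}
\item The rank two Killing tensors of $\mathcal{S}$ are spanned by $E_0$ and $Q$.
\item Let $\theta$ be linear in $p_x,p_y$, and suppose that $\delta_0\theta=(c_0+c_1U+c_2|w|^4)E_0$ for real constants $c_j$. Then $c_0=c_2=0$. If also $c_1=0$, then $\theta=0$. In particular $\mathcal{S}$ has no Killing vectors.
\end{enumerate}
\end{lemma}

\begin{prop}
\label{proplow}
The Killing tensors of (\ref{saddle}) of rank one are spanned by $k,q$, and those of rank two by $E,k^2,kq,q^2$. The Killing tensor (\ref{quartic}) is irreducible.
\end{prop}
\pf
Decompose a Killing tensor as $F=F_0+F_1+\dots$, where $F_j$ has degree $j$ in $(k,q)$. By (\ref{delta}) we have $\delta=\delta_0+2\D+\delta_2$, where $\delta_2$ raises this degree by two. Therefore
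\begin{equation}
\label{chain}
\delta_0F_j+2\D F_{j-1}+\delta_2F_{j-2}=0 .
\end{equation}
The operator $\delta_0$ treats $z$ and $\tau$ as parameters.

First note that a Killing tensor which is a polynomial in $k$ and $q$ alone has constant coefficients. Indeed, (\ref{chain}) gives $\delta_0F=0$, so the coefficients depend only on $(z,\tau)$, and then
\[
0=\D F=k\,\p_zF-U(q\,\p_zF+k\,\p_\tau F)+|w|^4q\,\p_\tau F .
\]
The functions $1,U,|w|^4$ are linearly independent, so $\p_zF=\p_\tau F=0$.

If $F$ has rank one, then $F_0$ is a Killing vector of $\mathcal{S}$ for each $(z,\tau)$. It vanishes by Lemma \ref{lemsurface}, and so $F$ is a constant combination of $k$ and $q$.

Now let $F$ have rank two. By Lemma \ref{lemsurface}
\[
F_0=m(z,\tau)E_0+n(z,\tau)Q .
\]
The pairs $(m,n)$ which arise in this way form a finite--dimensional vector space $\mathcal{W}$, which is preserved by $\p_z$ and $\p_\tau$. The map $(x,y,z,\tau)\mapsto(tx,ty,tz,t^3\tau)$ is a homothety of (\ref{saddle}) for each $t>0$. It scales $E_0$ by $t^{-4}$ and $Q$ by $t^{-2}$, so $\mathcal{W}$ is also preserved by
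\begin{equation}
\label{scaling}
(m,n)\longmapsto\big(m(tz,t^3\tau),\;t^2n(tz,t^3\tau)\big).
\end{equation}
Hence the operators $\p_z$ and $\p_\tau$ on $\mathcal{W}$ are conjugate to all their positive multiples, and must be nilpotent. It follows that $\mathcal{W}$ consists of pairs of polynomials, and that it contains the components of its elements which are homogeneous under (\ref{scaling}). We shall show in two steps that $\mathcal{W}$ is spanned by $(1,0)$.
\begin{itemize}
\item {\em If $(m,0)\in\mathcal{W}$, then $m$ is constant.} Otherwise, by differentiating and taking a homogeneous component, we find $(z,0)$ or $(\tau,0)$ in $\mathcal{W}$. For the corresponding Killing tensor write $F_1=k\theta_1+q\theta_2$, and use (\ref{chain}) with $j=1$. If $m=z$ then $\delta_0\theta_1=-2E_0$, and if $m=\tau$ then $\delta_0\theta_2=-2|w|^4E_0$. Lemma \ref{lemsurface} excludes both.

\item {\em If $(m,n)\in\mathcal{W}$, then $n=0$.} Otherwise, in the same way, $(cz^2,1)\in\mathcal{W}$ for some constant $c$. Applying $\p_z$ and the previous step gives $c=0$. So there is a Killing tensor with $F_0=Q$. It satisfies $\delta_0F_1=0$, and hence $F_1=0$. Since $E_0=E-\Psi/V$, we can write
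\[
F=p_x^2-p_y^2-|w|^2E+G,
\]
where $G$ is a quadratic form in $(k,q)$ whose coefficients are functions on $M$. Formula (\ref{delta}) yields
\[
0=\delta F=2p_x(G_x-\Psi_x)+2p_y(G_y+\Psi_y)+2\D G .
\]
Thus $G_x=\Psi_x$ and $G_y=-\Psi_y$, which forces $\Psi_{xy}=0$. This is a contradiction, as $\Psi_{xy}=8q^2xy-4kq$.
\end{itemize}
After subtracting a constant multiple of $E$ we may therefore assume that $F_0=0$. Then $F_1=0$ by Lemma \ref{lemsurface}, and $F$ is a quadratic form in $k,q$ with constant coefficients.

Finally, a reducible Killing tensor of rank four is a sum of products in which either one factor has rank one, or both factors have rank two. At $k=q=0$ it is therefore a constant multiple of $E_0^2$. By (\ref{Izero}) the tensor $I$ does not have this property.
\finis
This completes the proof of Theorem \ref{thmR}.

\section{Killing tensors on plane waves}
\label{secwave}
Let $a,b$ be as in Theorem \ref{thmL}, and set
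\[
\kappa=\sqrt{\frac{2}{a^2+b^2}},\qquad \nu=b\kappa,\qquad \mu=a\kappa .
\]
By assumption $\kappa$ is irrational. The metric (\ref{pulse}) is
\[
g=2\,du\,dv+dx^2+dy^2+A\,du^2,\qquad A=\frac{(1-\nu^2)x^2+(1-\mu^2)y^2}{(1+u^2)^2}.
\]
It is Ricci--flat because $\nu^2+\mu^2=2$ makes $A$ harmonic in $(x,y)$. The conserved charge is now $q=p_v$, and
\[
E=2qp_u+p_x^2+p_y^2-Aq^2 .
\]
The geodesic vector field is $X_0+qX_1+q^2X_2$, where
\begin{equation}
\label{wavefield}
\begin{gathered}
X_0=p_x\p_x+p_y\p_y+p_u\p_v,\qquad X_1=\p_u-A\,\p_v,\\
X_2=\tfrac12\big(A_x\p_{p_x}+A_y\p_{p_y}+A_u\p_{p_u}\big).
\end{gathered}
\end{equation}
Along a geodesic $\dot u=q$ is constant, $x$ and $y$ satisfy linear equations with smooth coefficients, and $v$ is found by a quadrature. Therefore $g$ is geodesically complete.

\subsection{First integrals}
As before we first fix the charge. Put $s=\arctan u$ and $\rho=\sqrt{1+u^2}$. On a level set $q\neq 0$ the functions $x/\rho$ and $y/\rho$ are harmonic oscillators in the time $s$, with frequencies $\nu$ and $\mu$. This is Niederer's transformation, which was applied to waves with this profile by Andrzejewski and Prencel \cite{AP}. Equivalently, $\rho e^{i\nu s}$ solves $x''=(1-\nu^2)\rho^{-4}x$, where the prime is $d/du$, and similarly for $y$. This gives the complex Killing vectors
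\begin{equation}
\label{xieta}
\xi=\frac{e^{i\nu s}}{\rho}\big(\rho^2p_x-(u+i\nu)qx\big),\qquad
\eta=\frac{e^{i\mu s}}{\rho}\big(\rho^2p_y-(u+i\mu)qy\big).
\end{equation}
The function $D=xp_x+yp_y+2vq$ satisfies $\dot D=E$, so
\[
K=qD-uE
\]
is a Killing tensor of rank two. It is of the type found by Koutras \cite{Koutras}; see also \cite{KT}.

Two further Killing tensors come from combinations of these integrals which are divisible by the charge. Let $\Sigma=\xi\bar\xi+\eta\bar\eta$. Expanding (\ref{xieta}) gives
\[
\rho^2E-\Sigma=2qJ,\qquad J=\rho^2p_u+u(xp_x+yp_y)-\tfrac12q(x^2+y^2),
\]
and therefore
\begin{equation}
\label{cubic}
E^2+K^2-E\Sigma=qC,\qquad C=qD^2+2E(J-uD).
\end{equation}
Next, $a\nu=b\mu$, so the phases cancel in $\xi^a\bar\eta^b$, and this product is real at $q=0$. Hence
\begin{equation}
\label{resonant}
\xi^a\bar\eta^b-\bar\xi^a\eta^b=2iqP,
\end{equation}
where
\[
P=\frac{1}{q\rho^{a+b}}\,\im\Big[\big(\rho^2p_x-(u+i\nu)qx\big)^a\big(\rho^2p_y-(u-i\mu)qy\big)^b\Big]
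\]
is a polynomial in the momenta. It is the Jauch--Hill integral \cite{JH} of the resonant oscillator. Thus $C$ and $P$ are Killing tensors of rank $3$ and $a+b-1$.

We shall need the values of all these integrals at $q=0$. With $\pi_1=\rho p_x$ and $\pi_2=\rho p_y$ they are
\begin{equation}
\label{atzero}
\begin{gathered}
\xi=\pi_1e^{ib\kappa s},\qquad \eta=\pi_2e^{ia\kappa s},\qquad \Sigma=\pi_1^2+\pi_2^2,\\
E=\Sigma\cos^2s,\qquad K=-\Sigma\sin s\cos s,\\
C=2\Sigma\,p_u,\qquad P=-ab\kappa\,\pi_1^{a-1}\pi_2^{b-1}(xp_y-yp_x).
\end{gathered}
\end{equation}

\subsection{The algebra of Killing tensors}
Let $\A$ be the complex algebra of functions on $T^*\R^4$ generated by
\begin{equation}
\label{gens}
q,\quad \xi,\quad\bar\xi,\quad\eta,\quad\bar\eta,\quad E,\quad K,\quad C,\quad P .
\end{equation}
\begin{prop}
\label{propall}
Every Killing tensor of (\ref{pulse}) belongs to $\A$.
\end{prop}
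\pf
The proof has two parts. We shall show that $q^NF\in\A$ for each Killing tensor $F$ and some $N$, and then that the factors of $q$ can be removed.

Write $F=\sum q^jF_j$, where $F_j$ does not involve $q$. By (\ref{wavefield})
\[
X_0F_j=-X_1F_{j-1}-X_2F_{j-2}.
\]
We claim that each $F_j$ is a polynomial in $(x,y,v)$, with coefficients smooth in $u$. If this holds for smaller indices, then $X_0F_j$ is such a polynomial. As $X_0$ lowers the degree in $(x,y,v)$, some power of $X_0$ annihilates $F_j$. The claim now follows from Lemma \ref{lempoly} in Appendix B, applied for each $u$.

On the hypersurface $u=0$ we have
\[
\xi=p_x-i\nu qx,\qquad \eta=p_y-i\mu qy,\qquad K=q(xp_x+yp_y+2vq).
\]
These relations, together with the formula for $E$, express $x,y,v,p_x,p_y,p_u$ as polynomials in $q^{\pm1},\xi,\bar\xi,\eta,\bar\eta,E,K$. So for large $N$ the function $q^NF$ agrees with an element of $\A$ at $u=0$. Both are first integrals, and every geodesic with $q\neq0$ crosses $u=0$. Therefore $q^NF\in\A$.

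For the second part it is enough to prove that {\em an element of $\A$ which vanishes at $q=0$ lies in $q\A$}, since we can then lower $N$ to zero one step at a time. Modulo $q\A$, such an element is a polynomial in $C$ and $P$ whose coefficients are polynomials in $\xi,\bar\xi,\eta,\bar\eta,E,K$. By (\ref{atzero}), at $q=0$ these coefficients depend only on $(s,\pi_1,\pi_2)$. When $(s,\pi_1,\pi_2)$ is fixed and $\pi_1\pi_2\neq0$, the pair $(C,P)$ takes all real values. So each coefficient vanishes at $q=0$, and we may consider one such coefficient $\Phi$.

Replace $E,K$ by $T=2E-\Sigma-2iK$ and $\bar T$, which is an invertible polynomial change of generators. By (\ref{cubic}) we have $T\bar T-\Sigma^2=4qC$. Hence, modulo $q\A$,
\[
\Phi\equiv\Phi_0+\sum_{n>0}\big(\Phi_nT^n+\Phi_{-n}\bar T^n\big),
\]
where the $\Phi_n$ are polynomials in $\xi,\bar\xi,\eta,\bar\eta$. At $q=0$ we have $T=\Sigma e^{2is}$, while $\Phi_n$ depends on $s$ only through the exponentials $e^{im\kappa s}$ with integer $m$. As $\kappa$ is irrational, the functions $e^{i(m\kappa+2n)s}$ are linearly independent. Thus each $\Phi_n$ vanishes at $q=0$.

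At $q=0$ the monomial $\xi^{j_1}\bar\xi^{j_2}\eta^{j_3}\bar\eta^{j_4}$ equals
\[
\pi_1^{j_1+j_2}\pi_2^{j_3+j_4}\exp\big(i\kappa s\,[\,b(j_1-j_2)+a(j_3-j_4)]\big).
\]
Distinct functions of this form are linearly independent. Since $a$ and $b$ are coprime, two monomials give the same function only if their exponents differ by an integer multiple of $(a,-a,-b,b)$. The difference of two such monomials is divisible by $\xi^a\bar\eta^b-\bar\xi^a\eta^b$. So each $\Phi_n$ is divisible by this binomial, and lies in $q\A$ by (\ref{resonant}).
\finis

\noindent{\bf Proof of Theorem \ref{thmL}.}
Let $r=a+b-1\geq 3$. By Proposition \ref{propall} a Killing tensor of rank less than $r$ is a polynomial in the generators (\ref{gens}), and for reasons of degree $P$ is not needed to express it. The same then holds for every reducible Killing tensor of rank $r$. At $q=0$ all the generators except $P$ are independent of $x$ and $y$, by (\ref{atzero}), whereas $P$ is not. Therefore $P$ is irreducible.

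It remains to find a pair $(a,b)$ for each $r\geq3$. If $r$ is even, take $(a,b)=(r/2+1,r/2)$, so that $2(a^2+b^2)\equiv2\pmod 4$. If $r=2n-1$ with $n$ even, take $(n+1,n-1)$, so that $2(a^2+b^2)=4(n^2+1)$. If $r=2n-1$ with $n\geq 3$ odd, take $(n+2,n-2)$, so that $2(a^2+b^2)=4(n^2+4)$. In each case $a$ and $b$ are coprime, and $2(a^2+b^2)$ is not a square.
\finis

\noindent{\bf Remarks.}
\begin{itemize}
\item The cubic tensor $C$ is also irreducible for each of the metrics (\ref{pulse}). At $q=0$ it depends on $p_u$, and the generators of lower rank do not.
\item By (\ref{resonant}) the tensor $P$ is a rational function of Killing vectors. Functional dependence cannot be avoided on these spacetimes, since $q,\xi,\bar\xi,\eta,\bar\eta,E,K$ already determine a geodesic with $q\neq0$. Irreducible Killing tensors which are functions of Killing vectors also occur on symmetric spaces \cite{MN}.
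\item Separation of the Hamilton--Jacobi equation in a fixed coordinate system on a four--manifold gives four independent first integrals of degree at most two \cite{KM}. By Proposition \ref{proplow} the metric (\ref{saddle}) has only three. The dependence of the foci on $(k,q,E)$ in Proposition \ref{propsep} is therefore essential.
\item Our results do not decide whether there is a complete Riemannian example in dimension four, or whether the rank is bounded in that signature. They also leave open the stationary axisymmetric case studied in \cite{Brink}.
\end{itemize}

\section*{Appendix A}
\setcounter{equation}{0}
\renewcommand{\theequation}{A\arabic{equation}}
This appendix contains the proof of Lemma \ref{lemsurface}. In complex notation $V=(w^2+\bar w^2)/2$, and
\[
\delta_0w=2p,\qquad \delta_0\bar p=2E_0w,\qquad p\bar p=VE_0 .
\]

(1) Any quadratic form in $p_x,p_y$ can be written as $F=\re(\phi\,\bar p^2)+BE_0$, where the function $\phi$ is complex and $B$ is real. We find
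\[
\delta_0F=2\re\big[\phi_{\bar w}\,\bar p^3+E_0\,\bar p\,(V\phi_w+2w\phi+2B_{\bar w})\big].
\]
So $F$ is a Killing tensor if and only if $\phi$ is holomorphic and
\begin{equation}
\label{Beq}
-2B_{\bar w}=V\phi'+2w\phi .
\end{equation}
As $B_{w\bar w}$ is real, so is $Y=V\phi''+3w\phi'+2\phi$. Then $Y_{w\bar w}=\bar w\phi'''$ is real. Thus the holomorphic function $\phi'''/w$ is a real constant $c$, and
\[
\phi=\tfrac{1}{24}cw^4+\phi_2w^2+\phi_1w+\phi_0 .
\]
Substituting back gives
\[
Y=\tfrac14c|w|^4+\tfrac56cw^4+9\phi_2w^2+\phi_2\bar w^2+5\phi_1w+2\phi_0 .
\]
This is real only if $c=\phi_2=\phi_1=0$ and $\phi_0\in\R$. Now (\ref{Beq}) gives $B=-\phi_0|w|^2+\mbox{const}$, so $F$ is a combination of $Q$ and $E_0$.

(2) Write $\theta=\re(\psi\,\bar p)$. Then
\[
\delta_0\theta=2\re(\psi_{\bar w}\,\bar p^2)+2E_0\re(V\psi_w+w\psi).
\]
The hypothesis says that $\psi$ is holomorphic, and that
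\begin{equation}
\label{psieq}
2\re(V\psi'+w\psi)=c_0+c_1U+c_2|w|^4 .
\end{equation}
Applying $\p_w\p_{\bar w}$ gives $\re(\psi''/w)=2c_2$. Hence $\psi=\psi_3w^3+\psi_1w+\psi_0$ with $3\re\psi_3=c_2$, and
\[
V\psi'+w\psi=\tfrac52\psi_3w^4+\tfrac32\psi_3|w|^4+\tfrac32\psi_1w^2+\tfrac12\psi_1\bar w^2+\psi_0w .
\]
Comparing the coefficients of $w^4$, $w$ and $1$ in (\ref{psieq}) gives $\psi_3=\psi_0=c_0=0$, and so $c_2=0$. The coefficient of $w^2$ gives $3\psi_1+\bar\psi_1=-ic_1$. If $c_1=0$, then $\psi_1=0$ and $\theta=0$.
\finis

\section*{Appendix B}
\setcounter{theo}{0}
\renewcommand{\thetheo}{B.\arabic{theo}}
The following standard fact about flat space was used in Proposition \ref{propall}. We give a proof for completeness.
\begin{lemma}
\label{lempoly}
Let $F({\bf x},{\bf p})$ be a homogeneous polynomial of degree $d$ in ${\bf p}\in\R^n$, whose coefficients are smooth functions of ${\bf x}\in\R^n$. If $({\bf p}\cdot\p_{\bf x})^NF=0$, then $F$ is a polynomial in ${\bf x}$, of degree bounded in terms of $n,d,N$.
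\end{lemma}
\pf
Let $l$ be the dimension of the space of homogeneous polynomials of degree $d$ on $\R^n$, and let $\varphi({\bf x})$ be a coefficient of $F$. For generic vectors ${\bf p}_1,\dots,{\bf p}_l$ the function $\varphi$ is a constant linear combination of the functions $F({\bf x},{\bf p}_i)$. The operator $\prod_i({\bf p}_i\cdot\p_{\bf x})^N$ annihilates each of these, and so it annihilates $\varphi$. By continuity this remains true for all choices of the ${\bf p}_i$. Taking them equal gives $({\bf p}\cdot\p_{\bf x})^{Nl}\varphi=0$ for every ${\bf p}$, so all derivatives of $\varphi$ of order $Nl$ vanish.
\finis

\end{document}
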